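\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\title[Geodesic growth of groups acting on rooted trees]{On the geodesic growth of groups acting on rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct groups acting on rooted trees whose word growth and geodesic growth are both intermediate. In particular, a group of subexponential geodesic growth need not be virtually nilpotent.
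\end{abstract}

\maketitle

\section{Introduction}

The word growth of a group with a finite generating set counts the elements of length at most $n$, and its geodesic growth counts the shortest words that represent them. The second function dominates the first, and each can be polynomial, exponential or intermediate.

Groups of intermediate word growth have been known since the work of Grigorchuk \cite{Grigorchuk84}. Grigorchuk and Shapiro asked whether the geodesic growth can also be intermediate (see \cite{Grigorchuk14, BBES12}). By Gromov's theorem, an example must either be virtually nilpotent or have intermediate word growth. Bishop \cite{Bishop21} ruled out virtually abelian groups, and Bodart \cite{Bodart23} then found a virtually $3$-step nilpotent example.

To our knowledge, the second possibility has remained open, and all the groups known to have subexponential geodesic growth are virtually nilpotent. Br\"onnimann \cite{Bronnimann16} showed that the standard generators of the Grigorchuk groups and of many other spinal groups give exponential geodesic growth, leaving the Fabrykowski-Gupta group undecided.

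We prove that the second possibility occurs: there is a group with five generators whose word growth and geodesic growth are both intermediate (Theorem \ref{thm:Main}). Its growth can be made to exceed any given subexponential function infinitely often, so there are uncountably many types of intermediate geodesic growth.

Our starting point is a criterion of Francoeur \cite{Francoeur20}, which refines one of Bartholdi and Pochon \cite{BartholdiPochon09}. It concerns families of groups acting on rooted trees in which passing to sections never increases the total length. To prove subexponential growth, it is then essentially enough to count the \emph{incompressible} elements, those that lose no length on any level. The criterion does not apply to geodesics as it stands, since many geodesics can have the same sections. We keep the idea, but replace counting by rewriting. Every word is almost incompressible on some level, and we design the tree so that on such a level the word can be rewritten almost entirely with one distinguished generator $t$. If the word contained a positive proportion of other letters, this would shorten it.

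Bounding the geodesic growth by showing that geodesics use few letters besides a distinguished one is the strategy of \cite{BBES12, BishopElder22, Bodart23}. We also borrow from Nekrashevych \cite{Nekrashevych18} and Bartholdi, Nekrashevych and Zheng \cite{BNZ22} the idea of counting the trajectories that traverse a piece of a Schreier graph. Approaching exponential growth through a lacunary choice of parameters goes back to \cite{Grigorchuk84, Erschler05}.

Section \ref{sec:Preliminaries} fixes the notation. In Section \ref{sec:Criterion}, we introduce efficient recursions and show that suitable sequences of them define groups of subexponential geodesic growth. Such recursions are constructed in Section \ref{sec:Construction}, which ends with the main theorem.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Word growth and geodesic growth}

Let $G$ be a group with a finite symmetric generating set $S$. A word over $S$ is \emph{geodesic} if no shorter word represents the same element. We write $\gamma(n)$ for the number of elements of length at most $n$ and $\Gamma(n)$ for the number of geodesic words of length at most $n$. These are the \emph{word growth} and the \emph{geodesic growth} of $(G,S)$, and $\gamma\leq\Gamma$.

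A non-decreasing function $f\colon\NN\to\NN^*$ is \emph{subexponential} if $f(n)^{1/n}\to 1$, \emph{superpolynomial} if $f(n)/n^d\to\infty$ for every $d$, and \emph{intermediate} if it is both. Two functions are \emph{equivalent} if each is bounded by the other after a linear rescaling of the variable.

\begin{thm}[Gromov \cite{Gromov81}, van den Dries and Wilkie \cite{DriesWilkie84}]\label{thm:Gromov}
If $G$ is not virtually nilpotent, then $\gamma$ is superpolynomial.
\end{thm}

\subsection{A free product}

All our groups will be quotients of
\[F=\langle t,a,b,c,\ell \mid a^2=b^2=c^2=\ell^2=1\rangle,\]
with the generating set $S=\{t,t^{-1},a,b,c,\ell\}$. The Cayley graph of $F$ is a $6$-regular tree. We identify elements of $F$ with reduced words, and we also write $s_0,s_1,s_2,s_3$ for $a,b,c,\ell$.

\begin{notation}
For a word $w$, we denote by $\tau(w)$ the number of its letters equal to $t^{\pm1}$ and by $\mu(w)$ the number of its other letters, so that $|w|=\tau(w)+\mu(w)$. The exponent sum of $t$ in $w$ is $\varepsilon(w)$. For a finite tuple $g=(g_x)$ of words, $\tau(g)$, $\mu(g)$ and $|g|$ are the sums over all entries.

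We write $O(1)$ for a quantity bounded independently of the words and elements under consideration. The bound may depend on all other data.
\end{notation}

\begin{lemma}\label{lemma:Counting}
Let $G$ be a quotient of $F$. If the geodesic words of $G$ satisfy $\mu(w)=o(|w|)$ uniformly, then $\Gamma$ is subexponential.
\end{lemma}
\begin{proof}
Geodesic words are reduced. A reduced word of length $n$ with $\mu(w)=m$ is determined by the positions and values of these $m$ letters and by the signs of at most $m+1$ powers of $t$. There are thus at most $\binom{n}{m}4^m2^{m+1}$ such words, and this is $e^{o(n)}$ when $m=o(n)$.
\end{proof}

\subsection{Rooted trees}

Groups act on the right. A \emph{recursion} on a finite set $X$ is a homomorphism $F\to F\wr\Sym(X)$. In other words, it is an action of $F$ on $X$ together with \emph{sections} $w_x\in F$, for $w\in F$ and $x\in X$, such that
\[(vw)_x=v_x\,w_{xv}.\]
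If the recursion is called $\psi$, we write $\psi(w)$ for the tuple $(w_x)_{x\in X}$. To define a recursion, it suffices to give the permutations and the sections of the generators, subject to the relations $s_i^2=1$.

It is helpful to place a \emph{particle} at each point of $X$ and to apply a word one letter at a time. When the letter $s$ is applied to a particle at $y$, the particle \emph{collects} $s_y$ and moves to $ys$. Then $w_x$ is the product of everything collected by the particle that starts at $x$.

Let $(\psi_j)_{j\in\NN}$ be recursions on sets $X_j$. For each $j$, the rule $(xv)w=(xw)(v\,w_x)$ defines an action of $F$ on the rooted tree whose levels are the sets $X_j\times\dots\times X_{j+n-1}$. We denote by $G_j$ the image of $F$ under this action. An element of $G_j$ is determined by the permutation that it induces on $X_j$ and by its sections, which lie in $G_{j+1}$. Thus $(G_j)$ is a similar family as in \cite{Francoeur20}, except that the degree of the tree varies with the level. Each $G_j$ is residually finite.

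\subsection{Finite quotients}

We will use two classical results.

\begin{thm}[Gruenberg \cite{Gruenberg57}]\label{thm:Gruenberg}
A free product of groups that are residually finite $2$-groups is residually a finite $2$-group.
\end{thm}

\begin{thm}[Jordan, see {\cite[Theorem 13.9]{Wielandt64}}]\label{thm:Jordan}
A primitive subgroup of $\Sym(X)$ that contains a cycle of prime length $q\leq|X|-3$ contains $\Alt(X)$.
\end{thm}

\section{Incompressible words and geodesic growth}\label{sec:Criterion}

\subsection{Efficient recursions}

The quantity that will never increase when we pass to sections is $\tau$.

\begin{defn}
A recursion $\psi$ is \emph{non-expanding} if $t$ has exactly one non-trivial section, equal to $t$, and each $s_i$ has at most four non-trivial sections, all in $\{s_0,\dots,s_3\}$. In this case, the \emph{compression} of $w\in F$ is
\[\delta(w)=\tau(w)-\tau(\psi(w)),\]
and $w$ is \emph{incompressible} if $\delta(w)=0$.
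\end{defn}

For a non-expanding recursion, we have $\delta(w)\geq0$ and $|\psi(w)|\leq4|w|$.

\begin{defn}\label{defn:Efficient}
Let $k,D\in\NN^*$ and let $\psi$ be a non-expanding recursion on $X$. For $g\in F^X$, put
\[K(g)=\mu(g)+D\max_{x\in X}\mu(g_x).\]
We say that $\psi$ is \emph{$(k,D)$-efficient} if the following conditions hold.
\begin{enumerate}
\item[(E1)] For every $w\in F$,
\[kK(\psi(w))\leq 30\,\delta(w)+74\,|w|/k+O(1).\]
\item[(E2)] For every $g\in F^X$, there is $w\in F$ such that $|g_x^{-1}w_x|=O(1)$ for all $x\in X$ and
\[\tau(w)+k\mu(w)\leq\tau(g)+16kK(g)+O(1).\]
\end{enumerate}
\end{defn}

\begin{remark}
Condition (E1) says that the sections of an almost incompressible word consist almost entirely of powers of $t$. Condition (E2) says that such sections can be produced by a word with few other letters, while wasting few letters $t^{\pm1}$. The values of the numerical constants are unimportant. What matters is that they do not depend on $k$.
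\end{remark}

\subsection{Geodesic growth}

As in Francoeur's criterion, we play two alternatives against each other. A word cannot be substantially compressed on many levels, and it can be rewritten on any level where it is not.

\begin{thm}\label{thm:Criterion}
For $j\in\NN$, let $\psi_j$ be a $(k_j,D_j)$-efficient recursion, and suppose that $k_{j+1}\geq16k_j(D_j+1)$ for all $j$. Then, for every $J\in\NN^*$, the geodesic words of $G_0$ satisfy
\[\mu(w)\leq\frac{2100}{J}\,|w|+O(1),\]
where the bound on the last term depends on $J$. In particular, the geodesic growth of $G_0$ is subexponential.
\end{thm}
\begin{proof}
Let $K_j$ be the function $K$ associated with $\psi_j$. For $h\in G_j$, let $\|h\|_j$ be the minimum of $\tau(w)+k_j\mu(w)$ over all the words $w$ that represent $h$. This is a subadditive function, and it is at least the word length.

Suppose that the tuple $g\in F^{X_j}$ represents the sections of $h\in G_j$, and let $w$ be given by (E2). The sections of $w^{-1}h$ have bounded length in $G_{j+1}$, so $w^{-1}h$ belongs to a finite subset of $G_j$ that does not depend on $h$ or $g$. Hence,
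\begin{equation}\label{eq:FineLift}
\|h\|_j\leq\tau(g)+16k_jK_j(g)+O(1).
\end{equation}
We have $16k_jK_j(g)\leq16k_j(D_j+1)\mu(g)\leq k_{j+1}\mu(g)$. Choosing each $g_x$ so as to realize $\|h_x\|_{j+1}$, we deduce that
\begin{equation}\label{eq:CrudeLift}
\|h\|_j\leq\sum_{x\in X_j}\|h_x\|_{j+1}+O(1).
\end{equation}

Now let $w$ be a geodesic word of $G_0$ of length $n$. Let $V_j=X_0\times\dots\times X_{j-1}$, let $w_v\in F$ be the iterated section of $w$ at $v\in V_j$, and put
\[\tau_j=\sum_{v\in V_j}\tau(w_v).\]
The sequence $(\tau_j)$ is non-increasing and $\tau_0=n-\mu(w)$. Moreover, $\sum_{v\in V_j}|w_v|\leq4^jn$ and $k_j\geq16^j$.

Fix $j$. We apply \eqref{eq:CrudeLift} on the levels $0,\dots,j-1$, then \eqref{eq:FineLift} to each $w_v$ with $g=\psi_j(w_v)$, and finally (E1). This gives
\begin{align*}
n&\leq\sum_{v\in V_j}\|w_v\|_j+O(1)\\
&\leq\tau_{j+1}+16\sum_{v\in V_j}k_jK_j(\psi_j(w_v))+O(1)\\
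&\leq\tau_{j+1}+480(\tau_j-\tau_{j+1})+1184\cdot4^{-j}n+O(1).
\end{align*}
Since $\tau_{j+1}\leq n-\mu(w)$, it follows that
\[\mu(w)\leq480(\tau_j-\tau_{j+1})+1184\cdot4^{-j}n+O(1).\]
Summing over $0\leq j<J$, we obtain $J\mu(w)\leq2100n+O(1)$. As $J$ is arbitrary, the last assertion follows from Lemma \ref{lemma:Counting}.
\end{proof}

\section{Groups of intermediate geodesic growth}\label{sec:Construction}

We will now construct a $(k,D)$-efficient recursion, for some $D$, for every $k\geq6$. Until Section \ref{subsec:Main}, we fix such a $k$ and put
\[M=k^2,\qquad\beta=b\,t^k\,c\,t^{-k}\,b,\qquad u_i=b\,t^i\,\ell\,t^{-i}\,b\quad(0\leq i\leq3).\]
Notice that $\beta$ is an involution.

\begin{defn}
A \emph{track} in a finite $F$-set is a sequence of at least two distinct points, all fixed by $t,u_0,\dots,u_3$, in which consecutive points are exchanged alternately by $\beta$ and by $a$. Each of its two ends must be fixed by whichever of $\beta$ and $a$ does not exchange it with its neighbour.
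\end{defn}

The element $\beta a$ permutes the points of a track cyclically, like a conveyor belt. Our recursion will have a long track, which carries particles between five places where the generators can be collected. This will give (E2). Each step of the belt wastes the $2k$ letters $t^{\pm1}$ of $\beta$, and to get (E1) we must show that no other word moves particles much more economically. The \emph{filters} will bound the total number of journeys, and the \emph{gates} will bound the number of journeys of any single particle.

\subsection{Filters}\label{subsec:Filters}

Let $P=\langle t,b,c\rangle\leq F$, let $\chi\colon P\to\ZZ/2\ZZ$ count the letters $c$, and let $H=\langle t,\beta\rangle$.

\begin{lemma}\label{lemma:Chain}
There is a chain of subgroups $P=P_0>P_1>\dots>P_r\geq H$, with $[P_{i-1}:P_i]=2$ for all $i$, such that every element of $P_r$ of length at most $M$ belongs to $H$.
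\end{lemma}
\begin{proof}
The homomorphism $\rho\colon P\to H$ given by $t\mapsto t$, $b\mapsto1$ and $c\mapsto t^{-k}\beta t^k$ fixes $t$ and $\beta$, so it is a retraction. By Theorem \ref{thm:Gruenberg}, there is a homomorphism $\phi$ from $P$ to a finite $2$-group such that $\phi(p)\neq\phi(\rho(p))$ for each of the finitely many $p\in P\setminus H$ of length at most $M$. The subgroup $\{p\in P\mid\phi(p)=\phi(\rho(p))\}$ contains $H$ and none of these elements. It also contains $\ker\phi\cap\ker(\phi\circ\rho)$, which is normal of index a power of $2$. Every subgroup of a finite $2$-group can be reached from the whole group by steps of index $2$, so we may take this subgroup as $P_r$.
\end{proof}

For $1\leq i\leq r$, let $\chi_i\colon P_{i-1}\to\ZZ/2\ZZ$ be the homomorphism with kernel $P_i$. We also put $P_{-1}=P$ and $\chi_0=0$. For $0\leq i\leq r$, the homomorphism $\chi+\chi_i$ on $P_{i-1}$ takes the value $1$ at $\beta$, so its kernel has index $2$ in $P_{i-1}$. Let $Z_i$ be the set of right cosets of this kernel in $P$, and let $v_{2i+1},v_{2i+2}\in Z_i$ be the two cosets contained in $P_{i-1}$. An element $p\in P_{i-1}$ exchanges these two points if $\chi(p)+\chi_i(p)=1$, and fixes them otherwise.

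Let $R=2r+2$ and
\[Z=\{v_0\}\sqcup Z_0\sqcup\dots\sqcup Z_r.\]
We define an auxiliary recursion $\theta$ on $Z$. The group $P$ fixes $v_0$ and acts on each $Z_i$ by right multiplication. The letter $a$ exchanges $v_{2i}$ and $v_{2i+1}$ for $0\leq i\leq r$ and fixes all other points, including $v_R$. The letter $\ell$ acts trivially. The only non-trivial sections of the generators are
\[t_{v_0}=t,\qquad b_{v_0}=b,\qquad c_{v_0}=c,\qquad a_{v_R}=a.\]

In this subsection, words need not be reduced, and sections are \emph{formal}: the section of a word is the sequence of letters collected by a particle, without any cancellation. We delete the letters $\ell$, which play no role. What remains of a word splits into \emph{syllables}, the maximal blocks of letters of $P$ and the maximal blocks of letters $a$. A syllable is \emph{regular} if it is an odd power of $a$ or if it represents an element of $P_r\setminus\ker\chi$.

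Since $P$ fixes $v_0$ and $a$ fixes $v_R$, each syllable is collected whole by exactly one particle. Two syllables \emph{collide} if they are of the same kind and are collected one directly after the other by the same particle. The total number of syllables in the sections of a word is therefore its own number of syllables minus the number of collisions.

The next lemma says that words without collisions are rigid. It plays the part of the description of incompressible elements in \cite[Section 4]{Francoeur20}.

\begin{lemma}\label{lemma:Collisions}
A word with $n$ collisions has at most $(2R+1)n+2R$ irregular syllables.
\end{lemma}
\begin{proof}
Number the syllables consecutively. Suppose that syllable $y$ has at least $R$ syllables on each side and that no two syllables with indices in $[y-R,y+R]$ collide. It suffices to show that syllable $y$ is regular. Indeed, every irregular syllable is then among the first or last $R$, or within distance $R$ of the first member of a collision.

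We prove the following by induction on $1\leq i\leq R$.
\begin{itemize}
\item[$(*_i)$] Suppose that $|z-y|\leq R-i$, and that syllable $z$ consists of letters $a$ if $i$ is odd and of letters of $P$ if $i$ is even. Then it exchanges $v_{i-1}$ and $v_i$.
\end{itemize}
Such a syllable preserves $\{v_{i-1},v_i\}$. This is clear if $i$ is odd or $i=2$. If $i=2j+2>2$, let $p$ be the element it represents. By $(*_2)$ we have $\chi(p)=1$, and $(*_4),\dots,(*_{2j})$ then show successively that $p$ lies in $P_1,\dots,P_{j-1}$, as required.

Suppose that syllable $z$ fixes $v_{i-1}$ and $v_i$, and follow the particle that collects syllable $z-i$ at $v_0$. By the induction hypothesis, the next $i-1$ syllables carry it to $v_1,\dots,v_{i-1}$. Syllable $z$ leaves it there, and the following $i-1$ syllables bring it back to $v_0$, where it collects syllable $z+i$. It collects nothing on the way, since it is never at $v_0$ during a letter of $P$ or at $v_R$ during a letter $a$. Hence syllables $z-i$ and $z+i$ collide, which is a contradiction.

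Taking $z=y$ in $(*_1)$, or in $(*_2),(*_4),\dots,(*_R)$, shows that syllable $y$ is regular.
\end{proof}

\begin{defn}
Let $N=(2R+1)M$. The \emph{filter} is the $F$-set $\Phi=Z^N$, that is, the $N$-th level of the tree defined by the constant sequence $\theta,\theta,\dots$. We put $o=v_0^N$ and $o'=v_R^N$.
\end{defn}

The formal section of a word at a point of $\Phi$ consists of the letters of $P$ applied while the particle is at $o$ and the letters $a$ applied while it is at $o'$. The group $\langle P,\ell\rangle$ fixes $o$, and $a$ fixes $o'$.

\begin{lemma}\label{lemma:FilterTrack}
The filter contains a track from $o$ to $o'$.
\end{lemma}
\begin{proof}
The set $\{v_0,\dots,v_R\}^N$ is preserved by $\beta$ and $a$. It is fixed pointwise by $t$, and also by the $u_i$ because $\ell$ acts trivially. In this set, the only fixed point of $\beta$ is $o$ and the only fixed point of $a$ is $o'$. The orbit of $o$ under the two involutions $\beta$ and $a$ is a finite path, which must therefore end at $o'$.
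\end{proof}

For a word $w$, let $\sigma(w)$ be the total number of syllables in its formal sections at the points of $\Phi$. Let $\lambda(w)$ be the sum of $\tau(p)-|\varepsilon(p)|$ over those of these syllables $p$ that consist of letters of $P$.

\begin{prop}\label{prop:Filter}
For every word $w$,
\[\sigma(w)\leq\lambda(w)/k+4|w|/M+O(1).\]
\end{prop}
\begin{proof}
Let $\sigma_j$ be the total number of syllables in the formal sections of $w$ on level $j$. Then $|w|\geq\sigma_0\geq\dots\geq\sigma_N=\sigma(w)$, so there is some $j<N$ with $\sigma_j-\sigma_{j+1}\leq|w|/N$. We divide the syllables on level $j$ that consist of letters of $P$ into three classes.

The first class consists of the irregular syllables. The sections on level $j$ have $\sigma_j-\sigma_{j+1}$ collisions in all, so by Lemma \ref{lemma:Collisions} this class has at most $|w|/M+O(1)$ members.

The second class consists of the regular syllables with more than $M$ letters. Different syllables use different letters of $w$, so there are at most $|w|/M$ of them.

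By Lemma \ref{lemma:Chain}, any remaining syllable $p$ represents an element of $H\setminus\ker\chi$. Such an element can be written as $t^{e_0}\beta t^{e_1}\cdots\beta t^{e_n}$ with $n\geq1$ and $e_1,\dots,e_{n-1}\neq0$, and this word is reduced. Hence $p$ contains at least $k$ letters $t$ and $k$ letters $t^{-1}$, so $\tau(p)-|\varepsilon(p)|\geq2k$. Each syllable on level $N$ is a union of syllables on level $j$, and $\tau-|\varepsilon|$ is non-negative and superadditive under such unions. Thus the third class has at most $\lambda(w)/2k$ members.

The two kinds of syllables alternate in each section, so $\sigma_j$ is at most twice the size of the three classes together, plus $O(1)$. The result follows since $\sigma(w)\leq\sigma_j$.
\end{proof}

\subsection{The recursion}\label{subsec:Recursion}

We first build a finite $F$-set $Y$ by completing a labelled graph, as in \cite{Stallings83}. Its \emph{core} has the points $x,y_0,\dots,y_k$ and the following edges:
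\begin{itemize}
\item loops labelled $t$ and $a$ at $x$, and an edge labelled $b$ between $x$ and $y_0$;
\item an edge labelled $t$ from $y_{i-1}$ to $y_i$, for $1\leq i\leq k$;
\item loops labelled $\ell$ at $y_0,\dots,y_3$, and a loop labelled $c$ at $y_k$.
\end{itemize}
Wherever a letter of $S$ is undefined at a point of the core, we attach the corresponding branch of the Cayley tree of $F$, cut off at distance $M$ from the core. Letters now remain undefined only at the leaves. We let the undefined involutions fix the leaves, and we close each maximal path labelled by $t$ into a cycle.

A \emph{gate} consists of two copies of $Y$, with $c$ redefined so as to exchange the two copies of $y_k$. This new edge is the \emph{bridge} of the gate. The two copies of $x$ form a track.

In the same way, a \emph{double filter} $\Phi^{(2)}$ consists of two copies of $\Phi$, with $c$ redefined so as to exchange the two copies of $o$. Then $\beta$ exchanges these two points, so Lemma \ref{lemma:FilterTrack} gives a track joining the two copies of $o'$.

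If two $F$-sets have tracks, each with an end fixed by $a$, we can \emph{join} them by redefining $a$ so as to exchange these ends. The two tracks then form a single one. Let $E=|\Phi|$, and let $L_0,\dots,L_3$ each consist of $E+1$ gates joined in series. We join, in this order,
\[\Phi,\quad L_0,\quad\Phi^{(2)},\quad L_1,\quad\Phi^{(2)},\quad L_2,\quad\Phi^{(2)},\quad L_3.\]
The result contains seven copies of $\Phi$. It has a track starting at the point $o$ of the first copy, and the number $D$ of points of this track satisfies
\begin{equation}\label{eq:TrackLength}
D\leq7E+8(E+1)\leq23E.
\end{equation}
From now on, $o$ denotes this initial point unless another copy is specified.

We keep only the orbit of $o$, which contains the track and all the gates, and we choose a prime $q$ larger than its size. We add $q$ new points, permuted cyclically by $t$ and fixed by the four involutions. Finally, we pick a leaf of the first gate and an involution that was undefined at this leaf, and we redefine this involution so as to exchange the leaf with one of the new points. We regard the new points as part of that gate, outside its cores. Let $X$ be the resulting transitive $F$-set.

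For $0\leq i\leq3$, let $x_i$ and $p_i$ be the points $x$ and $y_i$ in the first half of the last gate of $L_i$. The points $o,p_0,\dots,p_3$ are the \emph{ports}. We define a recursion $\psi$ on $X$ by declaring that the only non-trivial sections of the generators are
\[t_o=t,\qquad\ell_{p_i}=s_i\quad(0\leq i\leq3).\]
Since $\ell$ fixes each $p_i$, the relation $\ell^2=1$ is respected, and $\psi$ is a non-expanding recursion. The sections of $\theta$ are not part of $\psi$. They will only serve for counting.

\begin{lemma}\label{lemma:Transitive}
The image of $F$ in $\Sym(X)$ contains $\Alt(X)$. Every letter of $S$ is the section at $o$ of an element of $F$ that fixes $o$.
\end{lemma}
\begin{proof}
All the other cycles of $t$ are shorter than $q$, so a power of $t$ is a $q$-cycle, and $|X|/2<q\leq|X|-3$. A system of blocks of size at least $2$ has fewer than $q$ blocks, so this cycle preserves each block and its support lies in one of them. That block contains more than half of $X$, so it is $X$. Thus the action is primitive, and Theorem \ref{thm:Jordan} applies.

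The second claim is clear for $t^{\pm1}$. A shortest word $u$ taking $o$ to $p_i$ follows no loop, so $u_o=1$. Then $u\ell u^{-1}$ fixes $o$ and has section $s_i$ there.
\end{proof}

\subsection{Efficiency}

\begin{prop}\label{prop:E1}
The recursion $\psi$ satisfies \textup{(E1)}.
\end{prop}
\begin{proof}
Let $w$ be a reduced word. For $x\in X$, list the letters collected by the particle that starts at $x$. A \emph{journey} is the time interval between two consecutive letters of this list that are collected at different ports. Let $n_x$ be the number of journeys of this particle. Letters collected consecutively at $p_i$ multiply to $1$ or $s_i$, so
\begin{equation}\label{eq:Journeys}
\mu(w_x)\leq n_x+1.
\end{equation}
During each journey, the particle passes through a copy of $\Phi$ from one end to the other and crosses at least $E$ bridges.

\emph{The total number of journeys.} In a copy of $\Phi$, call a \emph{contact} the application of a letter of $P$ at the point $o$ of this copy, or of the letter $a$ at its point $o'$. Particles in the copy move as they do in $\Phi$, except that at a contact a particle may be replaced by one from outside. We count such a contact for both particles.

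A particle that passes from one end of the copy to the other has two successive contacts of different kinds. Between them, it follows a trajectory of $\Phi$. These contacts are therefore adjacent letters of different kinds in a formal section of $w$ at a point of $\Phi$. There are at most $\sigma(w)$ such pairs of letters, and in a given copy each pair determines the particle and the time interval. Hence,
\[\sum_{x\in X}n_x\leq7\sigma(w).\]

Consider next a syllable $p$, consisting of letters of $P$, of a formal section of $w$ at a point of $\Phi$. In the first copy of $\Phi$, all the letters of $p$ are applied at $o$ to a single particle, which has no contact at $o'$ in the meantime and so does not leave this copy. These letters contribute the single factor $t^{\varepsilon(p)}$ to its section under $\psi$. Every letter $t^{\pm1}$ of $w$ belongs to exactly one such syllable, so $\tau(\psi(w))\leq\tau(w)-\lambda(w)$, that is, $\lambda(w)\leq\delta(w)$. By \eqref{eq:Journeys} and Proposition \ref{prop:Filter},
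\begin{equation}\label{eq:Total}
\mu(\psi(w))\leq7\delta(w)/k+28|w|/M+O(1).
\end{equation}

\emph{The journeys of one particle.} Fix a particle. Since $w$ is reduced, each time the particle steps from a core into one of the attached trees, it moves away from the core for $M$ letters, unless the word ends first. It thus takes at most $|w|/M+1$ such steps. By symmetry, it steps from a tree into a core at most $|w|/M+1$ times.

Suppose that the particle crosses a bridge, arriving at a copy of $y_k$. The only edges of the core at $y_k$ are the bridge and the edge to $y_{k-1}$, and the only ones at $y_i$, for $3<i<k$, are the edges to $y_{i\pm1}$. Therefore, either the next $k-3$ letters are all $t^{-1}$, or the particle enters a tree or the word ends before any further crossing. The symmetric statement holds for the preceding letters. Hence, with at most $2|w|/M+4$ exceptions, each crossing takes place at the centre of a factor
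\[t^{k-3}\,c\,t^{-(k-3)}\]
of $w$. The occurrences of this factor are disjoint. As $P$ fixes $o$, each occurrence is applied at $o$ to a single particle, in whose section its $2(k-3)\geq k$ letters $t^{\pm1}$ cancel. There are thus at most $\delta(w)/k$ occurrences, and
\[En_x\leq\delta(w)/k+2|w|/M+4\]
for every $x\in X$. By \eqref{eq:TrackLength} and \eqref{eq:Journeys},
\begin{equation}\label{eq:Max}
D\max_{x\in X}\mu(w_x)\leq23\delta(w)/k+46|w|/M+O(1).
\end{equation}
Adding \eqref{eq:Total} and \eqref{eq:Max} and recalling that $M=k^2$, we obtain (E1).
\end{proof}

\begin{prop}\label{prop:E2}
The recursion $\psi$ satisfies \textup{(E2)}.
\end{prop}
\begin{proof}
A \emph{step} is a word of the form
\[\Big(\prod_{i\in I}u_i\Big)\,t^e\,\beta\,a,\qquad I\subseteq\{0,1,2,3\},\quad e\in\ZZ.\]
Every step permutes the track by the same $D$-cycle $\beta a$. Let us compute its sections.

The particle at $o$ stays there until the final letter and collects $t^e$, since $\varepsilon(u_i)=\varepsilon(\beta)=0$. When the letter $\ell$ of $u_i$ is applied, the particles on the track of any gate are at the two copies of $y_i$. Thus the particle at $x_i$ collects $s_i$ if $i\in I$ and nothing otherwise, and the remaining particles on the track collect nothing.

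A particle that is off the track stays off the track, and in the same gate or copy of $\Phi$, from one step to the next. It can only collect letters if its gate contains a port $p_i$, and these letters are all equal to $s_i$. Over any sequence of steps, it therefore collects an element of length at most $1$.

A \emph{round} is a sequence of $D$ steps. During a round, each particle on the track begins exactly one step at each point of the track. We can thus choose a round in which each of these particles collects a prescribed element of $\langle t\rangle\cup\{s_0,\dots,s_3\}$, independently of the others.

Let $g\in F^X$. We name each particle by its starting point, sort the particles by decreasing value of $\mu(g_x)$, and cut the list into batches of $D$ particles, the last one being possibly smaller. Let $m_1\geq m_2\geq\dots$ be the largest values of $\mu(g_x)$ in the successive batches. Since $Dm_{\nu+1}$ is at most the sum of $\mu(g_x)$ over batch $\nu$, we have
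\begin{equation}\label{eq:Batches}
D\sum_\nu m_\nu\leq Dm_1+\mu(g)=K(g).
\end{equation}

We build $w$ from left to right, treating the batches in turn. For batch $\nu$, we first append a word of bounded length that moves all its particles onto the track. This is possible by Lemma \ref{lemma:Transitive}, since $D\leq|X|-2$. Let $h_x$ be the element collected so far by the particle $x$ of this batch. We then append rounds in which each such $x$ collects the syllables of $h_x^{-1}g_x$ one after the other, a syllable being here a power of $t$ or a letter $s_i$. Any other particle on the track is given nothing.

The number of batches is bounded, and outside the rounds of its own batch, a particle collects an element of bounded length for each batch. Hence $|h_x|=O(1)$, and in the end $|g_x^{-1}w_x|=O(1)$ for all $x$.

It remains to estimate $\tau(w)+k\mu(w)$. Batch $\nu$ requires at most $2m_\nu+O(1)$ rounds, so by \eqref{eq:Batches} there are at most $2K(g)+O(1)$ steps. Each factor $\beta a$ contributes $2k+4k=6k$. There are at most $\mu(g)+O(1)$ factors $u_i$, and each contributes at most $6+3k\leq4k$. The factors $t^e$ contribute at most $\tau(g)+O(1)$ in all. Therefore,
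\[\tau(w)+k\mu(w)\leq\tau(g)+12kK(g)+4k\mu(g)+O(1)\leq\tau(g)+16kK(g)+O(1),\]
and reducing the word $w$ can only decrease the left-hand side.
\end{proof}

\subsection{Word growth and geodesic growth of the groups}\label{subsec:Main}

We can now prove our main result.

\begin{thm}\label{thm:Main}
Let $f$ be a subexponential function. There exists a residually finite quotient $G$ of $F$ whose word growth $\gamma$ and geodesic growth $\Gamma$ with respect to $S$ are both intermediate, and such that $\gamma(n)>f(n)$ for infinitely many $n$.
\end{thm}
\begin{proof}
We choose integers $k_j\geq6$ inductively, and we let $\psi_j$ be the recursion of Section \ref{subsec:Recursion} for $k=k_j$, defined on a set $X_j$. By Propositions \ref{prop:E1} and \ref{prop:E2}, it is $(k_j,D_j)$-efficient for some $D_j$.

Suppose that $\psi_0,\dots,\psi_{j-1}$ have been chosen. By Lemma \ref{lemma:Transitive}, there are a vertex $v$ of level $j$ and a constant $A_j\in\NN^*$, depending only on these recursions, with the following property: every element of $F$ of length $n$ is the section at $v$ of an element of length at most $A_jn$ that fixes $v$. Since $f$ is subexponential, we can choose $k_j$ so large that
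\[f(A_jk_j^2)<2^{k_j^2}\]
and, if $j\geq1$, $k_j\geq16k_{j-1}(D_{j-1}+1)$.

Let $G=G_0$. By Theorem \ref{thm:Criterion}, $\Gamma$ is subexponential, and hence so is $\gamma$.

The stabilizer of $v$ in $G$ maps onto $G_j$. By Lemma \ref{lemma:Transitive}, $\Alt(X_j)$ is thus a quotient of a subgroup of $G$ for every $j$, and $|X_j|\to\infty$. In a virtually nilpotent group, the non-abelian simple quotients of subgroups have bounded order. Therefore $G$ is not virtually nilpotent, and Theorem \ref{thm:Gromov} shows that $\gamma$ and $\Gamma$ are superpolynomial.

Finally, the gates of $X_j$ contain branches of the Cayley tree of $F$ of depth $k_j^2$, so $G_j$ has at least $2^{k_j^2}$ elements of length at most $k_j^2$. Each of them is the section at $v$ of an element of $G$ of length at most $A_jk_j^2$. It follows that $\gamma(A_jk_j^2)\geq2^{k_j^2}>f(A_jk_j^2)$ for every $j$.
\end{proof}

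\begin{cor}
There are uncountably many equivalence classes of intermediate geodesic growth functions.
\end{cor}
\begin{proof}
Let $f_1,f_2,\dots$ be subexponential functions. The functions $n\mapsto f_i(Cn)$, for $i,C\in\NN^*$, form a countable family of subexponential functions, so a diagonal argument gives a subexponential function $f$ that eventually exceeds each of them. The geodesic growth of the group given by Theorem \ref{thm:Main} exceeds $f$ infinitely often, so it is not equivalent to any $f_i$.
\end{proof}

\begin{remark}
In our groups, long geodesics consist almost entirely of powers of one generator. The method therefore gives no information about torsion groups, and it does not determine the geodesic growth of the Fabrykowski-Gupta group.
\end{remark}

\end{document}
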